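\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\bar}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Structure Theorem\\ for Two-Orbit Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-orbit polytope is an abstract polytope whose flags form two orbits under its automorphism group. Hubard and Schulte describe generators for this group and for the stabilizers of the subchains of a base flag, and they express the partial order of the polytope through cosets of the face stabilizers.

We give a short, self-contained proof of this structure theorem, for all ranks and all classes. It rests on one lemma, which lists the flags through a subchain of the base flag and is proved by reading off the definitions of the generators. The generators, the stabilizers and the partial order are all obtained from this list.

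\bigskip\noindent
Key Words: abstract polytope, two-orbit polytope, automorphism group, coset geometry.

\medskip\noindent
MSC Subject Classification (2020): 52B15, 05E18, 20B25
\end{abstract}

\section{Introduction}
\label{intro}

A sufficiently symmetric figure can be recovered from its group. For abstract polytopes, which go back to Danzer \& Schulte~\cite{DS1982}, the model case is that of a regular polytope. Its faces correspond to the cosets of certain subgroups with explicit generators, and two faces are incident just when their cosets meet (see McMullen \& Schulte~\cite[Ch.~2B]{MS2002}). Schulte \& Weiss~\cite{SW1991} obtained a similar description of chiral polytopes.

The chiral polytopes of rank $n$ make up one of $2^n-1$ classes of polytopes with two flag orbits. The classes, their face-transitivity, generators for their groups, and the coset description in rank $3$ are due to Hubard~\cite{H2007,H2010}. A recent preprint of Piedade \& Tranchida~\cite{PT2026} constructs infinite examples in every class for $n\geq 3$. The theory in arbitrary rank is developed in Hubard \& Schulte~\cite{HS2026}. It culminates in a characterization of the partial order by distinguished subgroups \cite[Thm.~4.13]{HS2026}, which builds on the determination of the face orbits, the generators and the stabilizers \cite[Thms.~3.3, 4.1, Lemma~4.2]{HS2026}. By the \emph{structure theorem} we mean these results taken together. Our purpose is to give a simpler proof of it, starting from the definition of a polytope.

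Two approaches are closest to ours. In~\cite{HS2026}, a sequence of adjacent flags is cut into blocks at the places where the flag orbit changes, and each block is rewritten as a product of generators. Incidence is then treated in three separate lemmas. The second approach applies to any number of flag orbits. Cunningham, del R\'io-Francos, Hubard \& Toledo~\cite{CRHT2015} obtain generators from walks in the symmetry type graph, and Hubard \& Moch\'an~\cite{HM2023} represent every polytope as a coset geometry. The latter work uses voltage assignments on the fundamental groupoid of that graph, spanning trees chosen for each set of ranks, and the reconstruction of a polytope from its flag graph~\cite{GVH2018}.

The proof given here needs no rewriting of flag sequences, no auxiliary graph or group, and no choice of a spanning tree or transversal. Its principle is classical: if the translates of a set under a subgroup are closed under adjacency, then by connectedness they cover everything. This is the idea behind Schreier's lemma~\cite{S1927} and behind the generation of a group from a fundamental domain (see Serre~\cite[Ch.~I]{S1980}). The saving comes from two features of the way we apply it. First, we do not select one flag from each orbit, but take the base flag together with \emph{all} its neighbors in the other orbit. The equations that express closure are then exactly the definitions of the generators, and they restrict unchanged to each subchain of the base flag. Second, we keep the resulting list of flags, and not only the generating set that it yields. Looking at the faces of these flags gives a single incidence criterion, from which all five equivalences of \cite[Thm.~4.13]{HS2026} follow.

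Section~\ref{abs} fixes notation, and Section~\ref{two} recalls the classes and their orbits on chains, with proofs. The main argument is in Section~\ref{group}. The structure theorem is the conjunction of Theorems~\ref{chains}, \ref{stab} and~\ref{order}.

\section{Abstract polytopes}
\label{abs}

We use the notation of~\cite{HS2026}. Put $N:=\{0,\ldots,n-1\}$, and write $\bar{J}:=N\setminus J$ for $J\subseteq N$.

An (\emph{abstract}) \emph{$n$-polytope} $\mathcal{P}$ is a ranked partially ordered set of \emph{faces}, with a least face of rank $-1$ and a greatest face of rank $n$, that has three further properties. First, each \emph{flag} (maximal chain) $\Psi$ has exactly one face $\Psi_l$ of each rank $l=-1,\ldots,n$. Second, for each flag $\Psi$ and each $l\in N$, exactly one flag differs from $\Psi$ in the $l$-face alone; this is the \emph{$l$-adjacent} flag $\Psi^l$. Third, $\mathcal{P}$ is \emph{strongly flag-connected}: one can pass from any flag $\Phi$ to any flag $\Psi$ by finitely many adjacencies, without changing a face of $\Phi\cap\Psi$.

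We abbreviate $(\Psi^j)^k$ to $\Psi^{j,k}$, and so on, and $(\Psi^j)_l$ to $\Psi^j_l$. Thus $\Psi^{j,j}=\Psi$, and $\Psi^j_l=\Psi_l$ for $l\neq j$. Every chain extends to a flag, so the chains of \emph{type} (set of ranks) $J\subseteq N$ are the sets $\Psi_J:=\{\Psi_l\mid l\in J\}$. Connectedness will be used only in the following form.

\begin{lemma}
\label{closed}
Let $J\subseteq N$. If a set of flags contains $\Phi$ and is closed under $l$-adjacency for all $l\in\bar{J}$, then it contains every flag through $\Phi_J$.
\end{lemma}

\begin{proof}
Such a flag is reached from $\Phi$ by adjacencies that change no face of $\Phi_J$, and so have their ranks in $\bar{J}$.
\end{proof}

The automorphism group $\Gamma:=\Gamma(\mathcal{P})$ acts on the right. It preserves ranks, and hence
\begin{equation}
\label{commute}
(\Psi\gamma)^l=\Psi^l\gamma\qquad(\gamma\in\Gamma,\ l\in N).
\end{equation}
In particular, the set of flags fixed by an automorphism is closed under all adjacencies. By Lemma~\ref{closed} with $J=\emptyset$, an automorphism that fixes one flag fixes all flags, and so is the identity. That is, $\Gamma$ acts \emph{freely} on the flags.

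\section{Two-orbit polytopes}
\label{two}

Suppose that $\Gamma$ has exactly two orbits on the flags. By (\ref{commute}), the permutation $\Psi\mapsto\Psi^l$ takes orbits to orbits, so it either preserves both orbits or interchanges them. If $I$ is the set of ranks $l\in N$ for which it preserves them, then $\mathcal{P}$ is in the \emph{class} $2_I$. Lemma~\ref{closed} with $J=\emptyset$ shows that $\bar{I}\neq\emptyset$.

For the rest of the paper, $\mathcal{P}$ is a two-orbit $n$-polytope in the class $2_I$, finite or infinite, and $\Phi$ is an arbitrarily chosen \emph{base flag}. The orbits on chains are found by a standard argument (compare~\cite{CRHT2015,H2010,HS2026}).

\begin{theorem}
\label{chains}
Let $J\subseteq N$.\\[.02in]
(a)\ If $\bar{I}\not\subseteq J$, then the chains of type $J$ form a single orbit under $\Gamma$.\\[.02in]
(b)\ If $\bar{I}\subseteq J$, then they form two orbits, represented by $\Phi_J$ and $\Phi^k_J$ for any $k\in\bar{I}$.
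\end{theorem}

\begin{proof}
Let $k\in\bar{I}$. Every flag is an image of $\Phi$ or $\Phi^k$, so every chain of type $J$ is an image of $\Phi_J$ or $\Phi^k_J$. In case (a) we can take $k\notin J$, and the two chains are equal. In case (b) we have $\bar{J}\subseteq I$, so by Lemma~\ref{closed} the orbit of $\Phi$ contains all flags through $\Phi_J$. Hence no image of $\Phi^k$ passes through $\Phi_J$.
\end{proof}

Taking for $J$ the set of proper ranks of one face, or of two incident faces, gives the orbits on faces and on sections \cite[Thms.~3.3, 3.4]{HS2026}. In particular, every face of $\mathcal{P}$ is an image of a face of $\Phi$, except that for $\bar{I}=\{m\}$ there is one further orbit, that of $\Phi^m_m$.

\section{The group of a two-orbit polytope}
\label{group}

We first list the flags through a subchain of $\Phi$. We then use the list twice, to find the stabilizers and to find the partial order.

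\subsection{Generators}

Let $i\in I$ and $j,k\in\bar{I}$. The flags $\Phi^i$ and $\Phi^{j,k}$ are in the orbit of $\Phi$, while $\Phi^{j,i}$ is in the orbit of $\Phi^j$. The equations
\begin{equation}
\label{gens}
\Phi^i=\Phi\rho_i,\qquad
(\Phi^j)^k=\Phi\alpha_{j,k},\qquad
(\Phi^j)^i=\Phi^j\alpha_{j,i,j}
\end{equation}
therefore define unique automorphisms $\rho_i$, $\alpha_{j,k}$ and $\alpha_{j,i,j}$. These are the \emph{distinguished generators} of~\cite{HS2026}, where the third equation is written in the equivalent form $\Phi\alpha_{j,i,j}=\Phi^{j,i,j}$. We have $\alpha_{j,k}^{-1}=\alpha_{k,j}$, since $\Phi\alpha_{j,k}\alpha_{k,j}=\Phi^{k,j,j,k}=\Phi$ by~(\ref{commute}).

For $J\subseteq N$, define the \emph{distinguished subgroup} $\Gamma_J$ and the set of flags $S_J$ by
\begin{align*}
\Gamma_J&:=\langle\,\rho_i,\ \alpha_{j,k},\ \alpha_{j,i,j}\mid i\in I\setminus J,\ \ j,k\in\bar{I}\setminus J\,\rangle,\\
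S_J&:=\{\Phi\}\cup\{\Phi^j\mid j\in\bar{I}\setminus J\}.
\end{align*}

\begin{lemma}
\label{list}
For each $J\subseteq N$, the set of flags through $\Phi_J$ is $S_J\Gamma_J$.
\end{lemma}

\begin{proof}
When $i,j,k\notin J$, the flags $\Phi$, $\Phi^i$, $\Phi^j$, $\Phi^{j,k}$ and $\Phi^{j,i}$ all contain $\Phi_J$. Hence $\Gamma_J$ fixes $\Phi_J$, by~(\ref{gens}), and every flag in $S_J\Gamma_J$ contains $\Phi_J$.

Conversely, let $\Psi\in S_J$ and $l\in\bar{J}$. If $\Psi=\Phi$ and $l\in\bar{I}$, then $\Psi^l\in S_J$. In all other cases $\Psi^l$ is the left side of an equation in (\ref{gens}) with indices outside $J$. Either way, $\Psi^l\in S_J\Gamma_J$, and so $(\Psi\gamma)^l=\Psi^l\gamma\in S_J\Gamma_J$ for all $\gamma\in\Gamma_J$. Now apply Lemma~\ref{closed} to $S_J\Gamma_J$.
\end{proof}

\subsection{Stabilizers}

The next theorem comprises \cite[Thm.~4.1, Lemma~4.2, Thm.~4.3]{HS2026}.

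\begin{theorem}
\label{stab}
For each $J\subseteq N$, the stabilizer of $\Phi_J$ in $\Gamma$ is $\Gamma_J$. In particular, the distinguished generators generate $\Gamma$, and $\Gamma_J\cap\Gamma_K=\Gamma_{J\cup K}$ for all $J,K\subseteq N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{list}, an automorphism $\gamma$ fixes $\Phi_J$ if and only if $\Phi\gamma\in S_J\Gamma_J$. The only flag of $S_J$ in the orbit of $\Phi$ is $\Phi$ itself. So the condition is $\Phi\gamma\in\Phi\Gamma_J$, which by freeness means $\gamma\in\Gamma_J$. The case $J=\emptyset$ gives the second claim, and $\Phi_J\cup\Phi_K=\Phi_{J\cup K}$ gives the third.
\end{proof}

We write $\Gamma_l:=\Gamma_{\{l\}}$ for $l\in N$, and $\Gamma_{-1}:=\Gamma_n:=\Gamma$. Then $\Gamma_l$ is the stabilizer of $\Phi_l$ for every rank $l$.

When $\bar{I}=\{m\}$, we let $\Gamma'_l$ denote the corresponding subgroups for the base flag $\Phi^m$. By (\ref{gens}), the role of $\rho_i$ is then played by $\alpha_{m,i,m}$. Since $\Gamma'_l$ is the stabilizer of $\Phi^m_l$, which equals $\Phi_l$ for $l\neq m$, we have
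\begin{equation}
\label{prime}
\Gamma'_m=\langle\alpha_{m,i,m}\mid i\in I\rangle,\qquad
\Gamma'_l=\Gamma_l\quad(l\neq m).
\end{equation}

\subsection{Characterizing the partial order}

The faces incident with $\Phi_i$ are the faces of the flags through $\Phi_i$, and Lemma~\ref{list} tells us what these flags are.

\begin{lemma}
\label{double}
Let $0\leq i<j\leq n-1$. Put $\tau:=\alpha_{j,i}$ if $\bar{I}=\{i,j\}$, and $\tau:=1$ otherwise. Then, for all $\gamma\in\Gamma$,
\[
\Phi_i\leq\Phi_j\gamma\;\Longleftrightarrow\;\gamma\in\Gamma_j\Gamma_i\,\cup\,\Gamma_j\tau\Gamma_i .
\]
\end{lemma}

\begin{proof}
The $j$-faces above $\Phi_i$ are the $j$-faces of the flags in $S_{\{i\}}\Gamma_i$. These are the members of $\Phi_j\Gamma_i$ and, if $j\in\bar{I}$, those of $\Phi^j_j\Gamma_i$. As $\Gamma_j$ is the stabilizer of $\Phi_j$, the face $\Phi_j\gamma$ lies in the first set if and only if $\gamma\in\Gamma_j\Gamma_i$.

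It remains to consider the second set, so let $j\in\bar{I}$. If $\bar{I}=\{j\}$, this set cannot contain $\Phi_j\gamma$, by Theorem~\ref{chains}(b). Otherwise take $k\in\bar{I}\setminus\{j\}$, with $k\neq i$ unless $\bar{I}=\{i,j\}$. Then
\[
\Phi^j_j=\Phi^{j,k}_j=\Phi_j\alpha_{j,k},
\]
so $\Phi_j\gamma$ lies in the second set if and only if $\gamma\in\Gamma_j\alpha_{j,k}\Gamma_i$. This double coset is $\Gamma_j\tau\Gamma_i$, because $\alpha_{j,k}\in\Gamma_i$ when $k\neq i$.
\end{proof}

Restating the lemma in terms of intersections of cosets, we arrive at \cite[Thm.~4.13]{HS2026}.

\begin{theorem}
\label{order}
Let $\mathcal{P}$ be a two-orbit $n$-polytope of class $2_I$ with base flag $\Phi$. The partial order of $\mathcal{P}$ is completely described by the following statements, in which $-1\leq i\leq j\leq n$ and $\phi,\psi\in\Gamma$.\\[.04in]
(a)\ If $i=j$ or $\bar{I}\neq\{i,j\}$, then
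\[
\Phi_i\phi\leq\Phi_j\psi\;\Longleftrightarrow\;\Gamma_i\phi\cap\Gamma_j\psi\neq\emptyset.
\]
(b)\ If $i<j$ and $\bar{I}=\{i,j\}$, then
\[
\Phi_i\phi\leq\Phi_j\psi\;\Longleftrightarrow\;\Gamma_i\phi\cap(\Gamma_j\cup\alpha_{i,j}\Gamma_j)\psi\neq\emptyset.
\]
(c)\ If $\bar{I}=\{m\}$, then $\Phi_m\phi\neq\Phi^m_m\psi$, and
\begin{align*}
\Phi^m_m\phi\leq\Phi_j\psi&\;\Longleftrightarrow\;\Gamma'_m\phi\cap\Gamma_j\psi\neq\emptyset\qquad(m<j),\\
\Phi_i\phi\leq\Phi^m_m\psi&\;\Longleftrightarrow\;\Gamma_i\phi\cap\Gamma'_m\psi\neq\emptyset\qquad(i<m),\\
\Phi^m_m\phi=\Phi^m_m\psi&\;\Longleftrightarrow\;\Gamma'_m\phi\cap\Gamma'_m\psi\neq\emptyset.
\end{align*}
\end{theorem}

\begin{proof}
If $i=-1$ or $j=n$, both sides of (a) are true. If $i=j$, then (a) says that $\Gamma_i$ is the stabilizer of $\Phi_i$. For all other ranks, (a) and (b) are Lemma~\ref{double} with $\gamma=\psi\phi^{-1}$, since $\alpha_{j,i}^{-1}=\alpha_{i,j}$ and, for any $\sigma\in\Gamma$,
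\[
\psi\phi^{-1}\in\Gamma_j\sigma\Gamma_i\;\Longleftrightarrow\;\Gamma_i\phi\cap\sigma^{-1}\Gamma_j\psi\neq\emptyset .
\]
By (\ref{prime}), the three equivalences in (c) are instances of (a) for the base flag $\Phi^m$. Finally, Theorem~\ref{chains} shows that $\Phi_m\phi\neq\Phi^m_m\psi$ in (c), and that every pair of faces has been accounted for.
\end{proof}

\subsection*{After-note}

The proofs never use that $\Gamma$ is the full automorphism group. They apply to any group of automorphisms with two flag orbits, such as the symmetry group of the plane tiling by the translates of a non-square rhombus, placed edge to edge. Here $\bar{I}=\{0,2\}$, and the two double cosets in Lemma~\ref{double} correspond to the acute and the obtuse corners of the tiles. In general, Theorem~\ref{chains}(b) shows that $\Phi_j\Gamma_i$ and $\Phi^j_j\Gamma_i$ are disjoint when $\bar{I}=\{i,j\}$ with $i<j$. The additional coset in Theorem~\ref{order}(b) can therefore never be omitted.

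We have not revisited the supplementary results of~\cite{HS2026}, among them the relations between the generators, the product decomposition of $\Gamma_l$, and the extra intersection properties for small $\bar{I}$. The structure theorem does not depend on them. The converse question, which groups arise in this way, is not part of the theorem; for this we refer to Hubard \& Moch\'an~\cite{HM2023}.

\end{document}
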